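\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,indentfirst}
\usepackage[a4paper,margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\numberwithin{equation}{section}
\def\ZZ{\mathbb Z}
\def\supp{\operatorname{supp}}
\def\Wloc{W_{\rm loc}}

\begin{document}

\title{Stable manifolds, shadowing and horseshoes for $C^1$ diffeomorphisms without a continuous splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the stable manifold theorem, together with its finite-time estimate, holds for an ergodic measure of a $C^1$ diffeomorphism. The condition is that the ratio of two consecutive singular values of $Df^n$ be summable in $n$, uniformly on exponentially small balls around typical points. It involves no invariant bundle and no modulus of continuity. It contains as special cases the theorem of Cao, Mi and Zou on continuous splittings, the dominated case and the $C^{1+\alpha}$ case. It also yields shadowing, horseshoes and the approximation of Lyapunov exponents. An example shows that a splitting which is continuous only on the support of the measure does not suffice.
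\end{abstract}

\tableofcontents

\section{Introduction}

The stable manifold theorem of Pesin and Ruelle \cite{Pe,Ru} and the closing and horseshoe theorems of Katok \cite{Ka,KM} are proved for diffeomorphisms with H\"older derivative. Some assumption beyond $C^1$ is needed, as the examples of Pugh \cite{Pu} and Bonatti--Crovisier--Shinohara \cite{BCS} show.

Two substitutes for H\"older regularity have been studied in detail. The first is a dominated splitting on the support of the measure. Under it, stable manifolds were announced by Ma\~n\'e \cite{Ma84} and constructed by Abdenur--Bonatti--Crovisier \cite{ABC} and Avila--Bochi \cite{AB}, and horseshoes were obtained by Gelfert \cite{Ge}. The second, due to Cao, Mi and Zou \cite{CMZ1,CMZ}, is a continuous invariant splitting on a neighborhood of the support. Their paper \cite{CMZ} gives stable manifolds of subexponentially varying size, shadowing, horseshoes and the approximation of exponents. Subsequent work on the size of these manifolds \cite{Long} and on the entropy formula \cite{BLT} keeps this hypothesis. For a single orbit, sufficient conditions in terms of local charts were given by Climenhaga and Pesin \cite{CP}. These hypotheses look quite different from one another, which leads to the following question.
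\begin{center}
\emph{What exactly must a measure of a $C^1$ diffeomorphism satisfy\\ for the local estimates of Pesin theory to hold?}
\end{center}

Our answer is that the gap between two Lyapunov exponents must remain visible on exponentially small balls. We call such measures \emph{separated} (Definition~\ref{def:sep}) and prove the following.
\begin{itemize}
\item[\bf (I)] The stable manifold theorem holds for separated measures, and separation is necessary for its finite-time estimate (Theorem~\ref{A}).
\item[\bf (II)] On exponentially small balls the gap either survives in full or collapses to zero (Theorem~\ref{B}). This makes separation easy to verify (Corollary~\ref{classes}).
\item[\bf (III)] Separated hyperbolic measures have shadowing and closing lemmas, and they are approximated by horseshoes (Theorems~\ref{C} and~\ref{D}).
\item[\bf (IV)] In \cite[Theorem A]{CMZ} the neighborhood of the support cannot be replaced by the support. Also, the mere existence of stable manifolds does not imply separation (Theorem~\ref{E}).
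\end{itemize}

The proofs replace Lyapunov charts and cone fields by \emph{windows}. A window is a finite-time inequality, valid on a small ball, saying that every vector grows either forwards or backwards. It is a local version of Ma\~n\'e's quasi-Anosov property \cite{Ma77}. A maximum principle combines windows of different lengths with no loss in the rates. Invariant manifolds and shadowing orbits then come from a boundary value problem of the kind used by Shilnikov \cite{Sh}. The telescoping argument for Theorem~\ref{B} follows the idea of the avalanche principle of Goldstein and Schlag \cite{GS}, and the examples use Pugh's idea of twisting ever smaller pieces of a stable curve.

\section{Statement of main results}

Throughout, $M$ is a compact Riemannian manifold without boundary, $d$ is its distance and $B(x,r)$ is an open ball. We fix $f\in{\rm Diff}^1(M)$ and an ergodic invariant probability $\mu$. Its Lyapunov exponents, with multiplicity, are $\lambda_1\ge\dots\ge\lambda_{\dim M}$, and $L_i=\lambda_1+\dots+\lambda_i$, $L_0=0$.

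An index $1\le k<\dim M$ is a \emph{gap} if $\lambda_k>\lambda_{k+1}$. In that case $T_xM=E(x)\oplus F(x)$ denotes the measurable splitting into the Oseledets spaces with exponents $\ge\lambda_k$ and those with exponents $\le\lambda_{k+1}$. The singular values of a linear map $P$ are $s_1(P)\ge s_2(P)\ge\cdots$. A Borel function $\varphi$ is \emph{sublinear} if $\varphi(f^nx)=o(|n|)$ as $n\to\pm\infty$ for a.e.\ $x$. A positive function is \emph{tempered} if its logarithm is sublinear.

\subsection{Stable and unstable manifolds}

\begin{definition}\label{def:sep}
Let $k$ be a gap. For $c>0$ put
$$
q_n^c(x)=\sup_{y\in B(x,e^{-cn})}\frac{s_{k+1}(Df^n_y)}{s_k(Df^n_y)}.
$$
The measure $\mu$ is \emph{$k$-separated} if, for some $c>0$, the series $\sum_n q^c_n(x)$ converges on a set of positive measure.
\end{definition}

For comparison, Bochi and Gourmelon \cite{BG} proved that a compact invariant set is dominated if and only if this ratio decays exponentially and uniformly on the whole set. Here no uniformity in $x$ is required, and the ball may shrink at any exponential rate.

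\begin{theoremalph}\label{A}
Suppose that $\lambda_{k+1}<\min\{0,\lambda_k\}$, and let $\lambda_{k+1}<a<b<\lambda_k$ with $a<0$. If $\mu$ is $k$-separated, then there are tempered functions $\delta$ and $A$ such that, for a.e.\ $x$, there is an embedded $C^1$ disk $\Wloc(x)\ni x$ and the following hold.
\begin{enumerate}[(1)]
\item The boundary of $\Wloc(x)$ is at distance at least $\delta(x)$ from $x$. The tangent space at any $y\in\Wloc(x)$ is $\{v:\sup_{n\ge0}e^{-an}|Df^n_yv|<\infty\}$. At $x$ it is $F(x)$.
\item $d(f^ny,f^nz)\le A(x)e^{an}d(y,z)$ for all $y,z\in\Wloc(x)$ and $n\ge0$.
\item The set $W(x)=\bigcup_{n\ge0}f^{-n}\Wloc(f^nx)$ is an injectively immersed $C^1$ manifold. Writing $\chi(x,y)=\limsup_{n\to+\infty}\frac1n\log d(f^nx,f^ny)$, we have
$$
W(x)=\{y:\chi(x,y)\le\lambda_{k+1}\}=\{y:\chi(x,y)<\min\{0,\lambda_k\}\}.
$$
\item If $f^jy,f^jz\in B(f^jx,\delta(f^jx))$ for all $0\le j\le n$, then for these $j$
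$$
d(f^jy,f^jz)\le\max\big\{A(x)e^{aj}d(y,z),\ A(f^nx)e^{-b(n-j)}d(f^ny,f^nz)\big\}.
$$
\end{enumerate}
Conversely, if (4) holds a.e.\ for one such pair $(a,b)$ and some tempered $\delta$ and $A$, then $\mu$ is $k$-separated.
\end{theoremalph}

Items (1)--(3) contain the conclusions of \cite[Theorem A]{CMZ}. Item (4) is the finite-time form of (2); in the H\"older case one reads it off from Pesin charts. Unstable manifolds are obtained from $f^{-1}$. Indeed, if $\mu$ is $k$-separated and $\lambda_k>0$, then Lemma~\ref{linwin} and the maximum principle below are symmetric under time reversal, and the proof of Theorem~\ref{A} uses separation only through Lemma~\ref{linwin}.

\begin{theoremalph}\label{B}
For a gap $k$ the following are equivalent.
\begin{enumerate}[(a)]
\item $\mu$ is $k$-separated.
\item For some $c>0$ and a.e.\ $x$, we have $\frac1n\log\|\wedge^kDf^n_y\|\to L_k$ uniformly in $y\in B(x,e^{-cn})$.
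\item For some $c>0$ and a.e.\ $x$, we have $\frac1n\log q_n^c(x)\to\lambda_{k+1}-\lambda_k$.
\end{enumerate}
If they fail, then for a.e.\ $x$ and every $c>0$ there are infinitely many $n$ for which some $y\in B(x,e^{-cn})$ satisfies $s_k(Df^n_y)\le n^2s_{k+1}(Df^n_y)$.
\end{theoremalph}

Bochi and Viana \cite{BV} showed, for conservative maps, that a non-dominated gap can be collapsed by a $C^1$ perturbation. Theorems~\ref{A} and~\ref{B} say that Pesin's estimates can fail only when such a collapse already occurs along orbits of $f$ itself.

\begin{corollary}\label{classes}
Let $k$ be a gap. The measure $\mu$ is $k$-separated in each of these cases.
\begin{enumerate}[(i)]
\item $E\oplus F$ extends to a continuous invariant splitting on a neighborhood of $\supp\mu$.
\item $E\oplus F$ extends to a dominated splitting on $\supp\mu$.
\item $f$ is $C^{1+\alpha}$ for some $\alpha>0$.
\item $M=N\times S^1$ and $f(u,\theta)=(g(u),h_u(\theta))$, where $g$ is $C^{1+\alpha}$ and $f$ is only $C^1$.
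\end{enumerate}
In case (i) the disks of Theorem~\ref{A} can be taken tangent to $F$ at every point.
\end{corollary}

Case (i) recovers \cite[Theorem A]{CMZ}. Case (iv) requires neither H\"older regularity of $Df$ nor any continuity of $E$ or $F$.

\subsection{Shadowing, horseshoes and Lyapunov exponents}

A \emph{$\beta$-pseudo-orbit in $\Lambda$} is a sequence $(x_i,n_i)_{i\in\ZZ}$ with $x_i,f^{n_i}x_i\in\Lambda$ and $d(f^{n_i}x_i,x_{i+1})<\beta$. Define $S_0=0$ and $S_{i+1}=S_i+n_i$. A point $z$ \emph{$(\eta,\lambda)$-shadows} the pseudo-orbit if
$$
d(f^{S_i+j}z,f^jx_i)\le\eta\, e^{-\lambda\min\{j,n_i-j\}}\qquad(i\in\ZZ,\ 0\le j\le n_i).
$$

\begin{theoremalph}\label{C}
Suppose that $\lambda_k>0>\lambda_{k+1}$ and that $\mu$ is $k$-separated. Let $0<\lambda<\min\{\lambda_k,-\lambda_{k+1}\}$. There are compact sets $\Lambda$ of measure arbitrarily close to $1$, each with constants $\beta_0,C_*,N>0$, with the following property. For $\beta<\beta_0$, every $\beta$-pseudo-orbit in $\Lambda$ with all $n_i\ge N$ is $(C_*\beta,\lambda)$-shadowed by a unique point. If the pseudo-orbit is periodic, this point is a hyperbolic periodic point.
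\end{theoremalph}

\begin{theoremalph}\label{D}
Under the same assumptions, let $\varepsilon>0$ and let $\mathcal V$ be a weak-$*$ neighborhood of $\mu$. There are $m\ge1$ and a compact set $K_0$ on which $f^m$ is conjugate to a full shift (possibly on one symbol, if $h_\mu(f)=0$), such that $K=\bigcup_{j<m}f^jK_0$ is a hyperbolic set and:
\begin{enumerate}[(1)]
\item $|h_{\rm top}(f|_K)-h_\mu(f)|<\varepsilon$, the Hausdorff distance from $K$ to $\supp\mu$ is less than $\varepsilon$, and all invariant measures on $K$ lie in $\mathcal V$;
\item for every gap $l$ at which $\mu$ is separated there is an invariant splitting $T_KM=E_l\oplus F_l$ with $\dim E_l=l$ and, for some $C$ and all $j\ge0$,
$$
\|Df^j|_{F_l}\|\le Ce^{(\lambda_{l+1}+\varepsilon)j},\qquad\|Df^{-j}|_{E_l}\|\le Ce^{-(\lambda_l-\varepsilon)j};
$$
\item if $\mu$ is separated at every gap, then the exponents of every ergodic measure on $K$ are within $\varepsilon$ of those of $\mu$.
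\end{enumerate}
\end{theoremalph}

These results extend Theorems B--E of \cite{CMZ}, except that we do not claim that the sets $f^jK_0$ are pairwise disjoint.

\subsection{Sharpness}

\begin{theoremalph}\label{E}
There are $f_1,f_2\in{\rm Diff}^1(S^2)$, smooth outside one point, with a common invariant Bernoulli measure $\mu$ of entropy $\log2$ and exponents $\lambda_1>0>\lambda_2$. For both maps the Oseledets splitting extends to a continuous invariant splitting on $\supp\mu$, and:
\begin{enumerate}[(1)]
\item for $f_1$ and a.e.\ $x$, no $C^1$ arc through $x$ tangent to $F(x)$ satisfies item (2) of Theorem~\ref{A}, whatever the constants $a<0$ and $A(x)$;
\item for $f_2$, items (1)--(3) of Theorem~\ref{A} hold, but $\mu$ is not $1$-separated.
\end{enumerate}
\end{theoremalph}

Thus the converse in Theorem~\ref{A} has to refer to item (4). We do not know whether summability in Definition~\ref{def:sep} can be relaxed to $q_n^c(x)\to0$.

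\section{Separated measures}

Fix $\kappa\ge1$ with $\|Df^{\pm1}\|\le e^\kappa$ everywhere. Since $\|\wedge^iP\|=s_1(P)\cdots s_i(P)$,
\begin{equation}\label{ratio}
\frac{s_{k+1}(P)}{s_k(P)}=\frac{s_2(\wedge^kP)}{s_1(\wedge^kP)}=\frac{\|\wedge^{k-1}P\|\,\|\wedge^{k+1}P\|}{\|\wedge^kP\|^2}.
\end{equation}
If $y\in B(x,e^{-(\kappa+1)n})$, then $d(f^jy,f^jx)<e^{-n}$ for $0\le j\le n$. Hence, for $\psi$ continuous near $\supp\mu$ and a.e.\ $x$, Birkhoff's theorem gives
\begin{equation}\label{birk}
\sum_{j=p}^{q-1}\psi(f^jy)=(q-p)\int\psi\,d\mu+o(n),
\end{equation}
uniformly in such $y$ and in $0\le p\le q\le n$.

\subsection{Two preliminary lemmas}

\begin{lemma}\label{upper}
For a.e.\ $x$ and every $i$, we have $\log\|\wedge^iDf^{q-p}_{f^py}\|\le(q-p)L_i+o(n)$, uniformly in $y\in B(x,e^{-(\kappa+1)n})$ and $0\le p\le q\le n$.
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, choose $N$ so that $\psi=\frac1N\log\|\wedge^iDf^N\|$ has integral less than $L_i+\varepsilon$. Cut an orbit segment into blocks of length $N$ in the $N$ possible ways and average. This gives $\log\|\wedge^iDf^m_z\|\le\sum_{j<m}\psi(f^jz)+C_N$ for all $z$ and $m$. Now apply \eqref{birk}.
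\end{proof}

\begin{lemma}\label{linalg}
Let $P,Q,R$ be composable isomorphisms of Euclidean spaces.
\begin{enumerate}[(1)]
\item If $\|P^{\pm1}\|,\|R^{\pm1}\|\le K$, then
$$
\left|\log\frac{\|RQP\|\,\|Q\|}{\|RQ\|\,\|QP\|}\right|\le3K^4\,\frac{s_2(Q)}{s_1(Q)}.
$$
\item For every vector $v$ in the domain of $Q$,
$$
|v|\,\|\wedge^k(QP)\|\le|Qv|\,\|\wedge^{k-1}Q\|\,\|\wedge^kP\|+|P^{-1}v|\,\|\wedge^kQ\|\,\|\wedge^{k+1}P\|.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Q_1$ have rank one, with $\|Q_1\|=s_1(Q)$ and $\|Q-Q_1\|=s_2(Q)$. For $Q_1$ the quotient equals $1$. Replacing $Q$ by $Q_1$ changes each of $\|RQP\|$, $\|RQ\|$, $\|QP\|$ by at most $K^2s_2(Q)$. Before and after the replacement, these norms are at least $K^{-2}s_1(Q)$.

(2) Let $|v|=1$ and let $\omega$ be a unit $k$-vector. Write $(\wedge^kP)\omega=v\wedge\omega_1+\omega_2$ with $\omega_1\in\wedge^{k-1}v^\perp$ and $\omega_2\in\wedge^kv^\perp$. Then $|\omega_1|\le\|\wedge^kP\|$ and
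$$
|\omega_2|=|v\wedge(\wedge^kP)\omega|=|(\wedge^{k+1}P)(P^{-1}v\wedge\omega)|\le\|\wedge^{k+1}P\|\,|P^{-1}v|.
$$
Apply $\wedge^kQ$ to the two terms.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

We may always increase $c$. Statement (b) implies (c): the upper bound follows from \eqref{ratio} and Lemma~\ref{upper}, and the lower bound from taking $y=x$. Clearly (c) implies (a), and the last assertion of the theorem follows from the failure of (a).

Assume (a), with $c\ge1$. For fixed $i\ge0$ and large $n$ we have $q_n^{c+1}(x)\le e^{2\kappa i}q^c_{n-i}(f^ix)$. By ergodicity, after increasing $c$, the series converges a.e. Put
$$
\phi_j(y)=\log\|\wedge^kDf^{j+1}_{f^{-1}y}\|-\log\|\wedge^kDf^j_y\|,\qquad j\ge0.
$$
These functions are continuous, $|\phi_j|\le k\kappa$, and
\begin{equation}\label{tele}
\log\|\wedge^kDf^n_y\|=\sum_{p=1}^n\phi_{n-p}(f^py).
\end{equation}
Apply Lemma~\ref{linalg}(1) to the $k$-th exterior powers of $Df_{f^{-1}y}$, $Df^j_y$ and $Df_{f^jy}$. With \eqref{ratio} it gives
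$$
|\phi_{j+1}(y)-\phi_j(y)|\le C\,\frac{s_{k+1}(Df^j_y)}{s_k(Df^j_y)},\qquad C=3e^{4k\kappa}.
$$
If $y\in B(x,e^{-(c+\kappa)n})$, then $f^py\in B(f^px,e^{-cj})$ for all $0\le p,j\le n$. Thus, for fixed $J$ and $p\le n-J$,
$$
|\phi_{n-p}(f^py)-\phi_J(f^py)|\le g_J(f^px),\qquad g_J=\min\Big\{2k\kappa,\ C\sum_{j\ge J}q_j^c\Big\}.
$$
Insert this in \eqref{tele}, both for $y$ and for $x$. By \eqref{birk} for $\phi_J$ and Birkhoff's theorem for $g_J$, a.e.\ $x$ satisfies
$$
\limsup_{n\to\infty}\ \sup_{y\in B(x,e^{-(c+\kappa)n})}\frac1n\Big|\log\|\wedge^kDf^n_y\|-\log\|\wedge^kDf^n_x\|\Big|\le2\int g_J\,d\mu.
$$
The right side tends to $0$ as $J\to\infty$, by dominated convergence. This proves (b). \qed

\subsection{Proof of Corollary \ref{classes}}

By Lemma~\ref{upper} it suffices to check the lower bound in Theorem~\ref{B}(b).

(i) We have $\|\wedge^kDf^n_y\|\ge|\det Df^n_y|_{E(y)}|$. Apply \eqref{birk} to $\log|\det Df|_E|$, whose integral is $L_k$. The tangency statement is proved in Section~\ref{sec:disks}.

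(ii) Extend $E$ continuously to a neighborhood of $\supp\mu$. By the usual cone argument, $Df^jE(y)$ stays arbitrarily close to $E(f^jy)$ as long as the orbit of $y$ remains sufficiently close to $\supp\mu$. Conclude as in (i).

(iii) For some $C$ and every $i$, the norms $\|\wedge^iDf^n_y\|$ and $\|\wedge^iDf^n_x\|$ differ by at most $C^nd(x,y)^\alpha$, and both are at least $e^{-i\kappa n}$. Take $c$ large.

(iv) Let $\nu$ be the projection of $\mu$ to $N$, and let $\lambda^c=\int\log|h_u'(\theta)|\,d\mu$. The cocycle $Df$ is block triangular, so $L_k=\max\{L_k(\nu),L_{k-1}(\nu)+\lambda^c\}$. The diagonal blocks of $\wedge^kDf^n$ are $\wedge^kDg^n$ and the product of $\wedge^{k-1}Dg^n$ with the fiber derivative of $f^n$. Apply the estimate in (iii) to $g$, and \eqref{birk} to the fiber derivative. \qed

\section{Windows and blocks}\label{sec:windows}

In this section $\mu$ is $k$-separated and $\lambda_{k+1}<a<b<\lambda_k$. In particular $|a|,|b|\le\kappa$.

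\subsection{Windows and the maximum principle}

\begin{definition}
A ball $B$ has a \emph{linear window} of length $m\ge1$ if all $y\in B$ and $v\in T_yM$ satisfy
$$
|v|\le\tfrac12\max\{e^{am}|Df^{-m}v|,\ e^{-bm}|Df^mv|\}.
$$
It has a \emph{metric window} of length $m$ if all $y,z\in B$ satisfy
$$
d(y,z)\le\tfrac12\max\{e^{am}d(f^{-m}y,f^{-m}z),\ e^{-bm}d(f^my,f^mz)\}.
$$
Let $w(x)$ be the least integer $t$ such that $B(x,e^{-t})$ has a linear window of length at most $t$, and $w(x)=\infty$ if there is none. Define $\bar w(x)$ likewise with metric windows.
\end{definition}

Differentiating a metric window gives a linear one, so $w\le\bar w$. Both functions have closed sublevel sets, and hence are Borel.

\begin{lemma}[Maximum principle]\label{maxp}
Let $x_0,\dots,x_n$ be any points and let $t_0,\dots,t_n$ be numbers with $|t_{j+1}-t_j|\le\frac12$. Put $B_j=B(x_j,e^{-t_j})$. Assume that, for all $0\le j\le n$, one of the following holds (the same one for all $j$):
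\begin{enumerate}[(i)]
\item $t_j\ge w(x_j)$, $f^jy\in B_j$, and $u_j=|Df^j_yv|$;
\item $t_j\ge\bar w(x_j)$, $f^jy,f^jz\in B_j$, and $u_j=d(f^jy,f^jz)$.
\end{enumerate}
Then
$$
u_j\le U_j:=\max\{e^{4\kappa t_0}e^{aj}u_0,\ e^{4\kappa t_n}e^{-b(n-j)}u_n\}\qquad(0\le j\le n).
$$
\end{lemma}

\begin{proof}
We may assume $u_0>0$. Since $a<b$, we have $e^{am}U_{j-m}\le U_j$ and $e^{-bm}U_{j+m}\le U_j$ for $m\ge0$. Let $j$ maximize $u_j/U_j$, with maximum $H>0$. The ball $B_j$ has a window of some length $m\le t_j$. If $[j-m,j+m]\subset[0,n]$, the window gives $u_j\le\frac12HU_j$, which is absurd. So $j<m$ or $n-j<m$.

In the first case $j<t_0+j/2$, so $j<2t_0$ and
$$
u_j\le e^{\kappa j}u_0\le e^{2\kappa j}e^{aj}u_0\le U_j.
$$
The second case is symmetric. Hence $H\le1$.
\end{proof}

\begin{lemma}\label{sublin}
Suppose that, for some integer $C\ge1$ and every $x$ in a set of positive measure, $B(f^mx,e^{-Cm})$ has a linear (respectively metric) window of length $m$ for all large $m$. Then $w$ (respectively $\bar w$) is sublinear.
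\end{lemma}

\begin{proof}
Choose a set $X$ of positive measure on which this holds for all $m\ge m_0$. Let $m(x)$ be the least $m\ge m_0$ with $f^{-m}x\in X$. Then $w\le Cm(\cdot)$, respectively $\bar w\le Cm(\cdot)$. By Birkhoff's theorem, the gap between consecutive visits to $X$ near time $n$ is $o(|n|)$. So $m(\cdot)$ is sublinear.
\end{proof}

\begin{lemma}\label{linwin}
The function $w$ is sublinear.
\end{lemma}

\begin{proof}
Take $c\ge\kappa+1$ as in Theorem~\ref{B}(b). For a.e.\ $x$ and $y\in B(x,e^{-2cm})$, apply Lemma~\ref{linalg}(2) to $P=Df^m_y$ and $Q=Df^m_{f^my}$. Theorem~\ref{B}(b) bounds the left side from below, and Lemma~\ref{upper} bounds the norms on the right from above. Uniformly in $y$ and $v\in T_{f^my}M$, we get
$$
|v|\le e^{o(m)}\big(e^{-m\lambda_k}|Df^mv|+e^{m\lambda_{k+1}}|Df^{-m}v|\big).
$$
For large $m$ this is a linear window on $B(f^mx,e^{-(2c+\kappa)m})$. Apply Lemma~\ref{sublin}.
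\end{proof}

\subsection{Blocks}

For the rest of this section assume $a<0$. Fix $0<\epsilon\le\frac12$ with $\epsilon<|a|$, and also $\epsilon<b$ if $b>0$. A \emph{gauge} is a sublinear function $t\ge w$ with $|t\circ f-t|\le\epsilon$. Every sublinear function $w'\ge w$ is dominated by a gauge, namely
$$
t(x)=\sup_{n\in\ZZ}\big(w'(f^nx)-\epsilon|n|\big).
$$
We work on an invariant set of full measure in $\supp\mu$, consisting of Oseledets regular points, on which these relations hold.

Fix a gauge $t$ and numbers $a'\in(\lambda_{k+1},a)$ and $b'\in(b,\lambda_k)$. A \emph{block} is a compact subset $\Lambda$ of that invariant set such that $E$ and $F$ are continuous on $\Lambda$ and, for some $T\ge1$, we have $t\le T$ on $\Lambda$ and
\begin{align*}
|Df^nv|&\le Te^{a'n}|v|,&|Df^{-n}v|&\ge T^{-1}e^{-a'n}|v|&&(v\in F(x)),\\
|Df^nv|&\ge T^{-1}e^{b'n}|v|,&|Df^{-n}v|&\le Te^{-b'n}|v|&&(v\in E(x))
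\end{align*}
for all $x\in\Lambda$ and $n\ge0$. By the theorems of Oseledets and Lusin, there are blocks of measure arbitrarily close to $1$.

For $x\in\Lambda$ and $y$ near $x$, write $\exp_x^{-1}y=p^E_x(y)+p^F_x(y)\in E(x)\oplus F(x)$.

\begin{lemma}\label{ends}
For each block there is $C_0\ge1$ with the following property. For every $J\ge1$ there is $r_J>0$ such that, if $x\in\Lambda$ and $y,z\in B(x,r_J)$, then the numbers $\Delta^*=|p^*_x(y)-p^*_x(z)|$, $*=E,F$, and $d_j=d(f^jy,f^jz)$ satisfy
\begin{gather*}
d_0\le2(\Delta^E+\Delta^F),\qquad\Delta^E,\Delta^F\le C_0d_0,\\
\Delta^E\le C_0\big(e^{-b'J}d_J+e^{(a'-b')J}d_0\big),\qquad\Delta^F\le C_0\big(e^{a'J}d_{-J}+e^{(a'-b')J}d_0\big).
\end{gather*}
The same inequalities hold for $v\in T_yM$, with $\Delta^*=|Dp_x^*v|$ and $d_j=|Df^jv|$.
\end{lemma}

\begin{proof}
The first line holds because the angle between $E$ and $F$ is bounded below on $\Lambda$. Write $\exp_x^{-1}y-\exp_x^{-1}z=u=u^E+u^F$. The definition of a block gives
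$$
T^{-1}e^{b'J}|u^E|\le|Df^J_xu|+Te^{a'J}|u^F|,\qquad T^{-1}e^{-a'J}|u^F|\le|Df_x^{-J}u|+Te^{-b'J}|u^E|.
$$
For fixed $J$, uniform continuity of $Df^{\pm J}$ gives $|Df_x^{\pm J}u|\le d_{\pm J}+o(1)d_0$ as $r_J\to0$. This proves the second line. The version for vectors follows by differentiation.
\end{proof}

\subsection{A boundary value problem}

Fix a block $\Lambda$. Choose $J$ so large that
\begin{equation}\label{J}
2C_0\big(e^{4\kappa T}e^{(b-b')J}+e^{4\kappa T}e^{(a'-a)J}+e^{(a'-b')J}\big)\le\tfrac12.
\end{equation}
Take any $0<r_0\le\min\{r_J,e^{-T}\}$, and put $C=4e^{4\kappa T}$ and $r=r_0/(2C)$. Let $\theta_n=1$ if $b>0$, and $\theta_n=e^{an}$ if $b\le0$. For $x,f^nx\in\Lambda$ with $n\ge J$, define
\begin{align*}
O_n&=\{y:d(f^jy,f^jx)<r_0e^{-\epsilon\min\{j,n-j\}}\text{ for }0\le j\le n\},\\
R_n&=\{(\xi,\eta)\in F(x)\times E(f^nx):|\xi|<r,\ |\eta|<r\theta_n\},\\
\Theta_n(y)&=\big(p^F_x(y),\ p^E_{f^nx}(f^ny)\big),\qquad y\in O_n.
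\end{align*}

\begin{proposition}\label{cross}
With this notation the following hold, for $0\le j\le n$.
\begin{enumerate}[(1)]
\item If $y\in O_n$, $v\in T_yM$ and $D\Theta_nv=(\xi,\eta)$, then
$$
|Df^jv|\le C\max\{e^{aj}|\xi|,\ e^{-b(n-j)}|\eta|\}.
$$
\item There is a $C^1$ map $\sigma_n:R_n\to O_n$ with $\sigma_n(0)=x$, $\Theta_n\circ\sigma_n={\rm id}$ and
\begin{equation}\label{secant}
d\big(f^j\sigma_n(\xi,\eta),f^j\sigma_n(\xi',\eta')\big)\le C\max\{e^{aj}|\xi-\xi'|,\ e^{-b(n-j)}|\eta-\eta'|\}.
\end{equation}
\item The image of $\sigma_n$ contains $B(x,r'e^{-2\kappa n})$, where $r'=r/C_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take any $\alpha>|\xi|$ and $\alpha'>|\eta|$, and put
$$
V_j=\max\{\alpha e^{aj},\alpha'e^{-b(n-j)}\},\qquad u_j=|Df^jv|,\qquad H=\max\{u_0/V_0,\,u_n/V_n\}.
$$
Both ends of the segment lie in $\Lambda$, so $t(f^jx)\le T+\epsilon\min\{j,n-j\}$. Lemma~\ref{maxp} therefore applies, with these upper bounds as the $t_j$. Since $e^{aj}V_0\le V_j$ and $e^{-b(n-j)}V_n\le V_j$, it gives
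$$
u_j\le e^{4\kappa T}HV_j.
$$
We also have $V_J\le e^{bJ}V_0$ and $V_{n-J}\le e^{-aJ}V_n$. By Lemma~\ref{ends} and \eqref{J},
\begin{align*}
u_0&\le2|\xi|+2C_0\big(e^{-b'J}u_J+e^{(a'-b')J}u_0\big)\le(2+H/2)V_0,\\
u_n&\le2|\eta|+2C_0\big(e^{a'J}u_{n-J}+e^{(a'-b')J}u_n\big)\le(2+H/2)V_n.
\end{align*}
Hence $H\le4$. Let $\alpha\downarrow|\xi|$ and $\alpha'\downarrow|\eta|$.

(2) By (1), $D\Theta_n$ is injective, so $\Theta_n$ is a local diffeomorphism. For $(\xi,\eta)\in R_n$, lift the path $s\mapsto s(\xi,\eta)$ through $\Theta_n$, starting at $x$. As long as the lift $y(s)$ exists and $s\le1$, (1) and the choice of $\theta_n$ and $\epsilon$ give
$$
d(f^jy(s),f^jx)\le Cr\max\{e^{aj},\theta_ne^{-b(n-j)}\}\le\tfrac12r_0e^{-\epsilon\min\{j,n-j\}}.
$$
The lift thus stays in a compact subset of $O_n$ and exists up to $s=1$. Put $\sigma_n(\xi,\eta)=y(1)$. Lifts through a local diffeomorphism depend continuously on the path. So $\sigma_n$ is a continuous right inverse of $\Theta_n$, and hence is $C^1$. Integrating (1) along segments of the convex set $R_n$ gives \eqref{secant}.

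(3) This ball is connected and contained in $O_n$, and $\Theta_n$ maps it into $R_n$. The set of its points at which $\sigma_n\Theta_n(y)=y$ is closed and contains $x$. It is also open, because $\Theta_n$ is locally injective.
\end{proof}

\begin{proposition}\label{metwin}
If $a<0$, then $\bar w$ is sublinear.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{cross} to rates $a_1\in(\lambda_{k+1},a)$ and $b_1\in(b,\lambda_k)$, and to a block $\Lambda$ of positive measure for these rates. For a.e.\ $x\in\Lambda$, the first return time $n\ge2m$ to $\Lambda$ satisfies $n=2m+o(m)$. So, for large $m$, the ball $B(x,e^{-5\kappa m})$ lies in the image of $\sigma_n$. For $y,z$ in this ball put $d_j=d(f^jy,f^jz)$. Then \eqref{secant} gives
$$
d_m\le CC_0\max\{e^{a_1m}d_0,e^{-b_1(n-m)}d_n\}\le e^{o(m)}\max\{e^{a_1m}d_0,e^{-b_1m}d_{2m}\}.
$$
For large $m$ this is a metric window on $B(f^mx,e^{-6\kappa m})$, for the rates $(a,b)$. Apply Lemma~\ref{sublin}.
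\end{proof}

\section{Stable manifolds of tempered size}

We now prove Theorem~\ref{A}. Assume first that $\mu$ is $k$-separated. By Proposition~\ref{metwin} there is a gauge $t\ge\bar w$. Item (4) is then Lemma~\ref{maxp}(ii), for any $\delta\le e^{-t}$ and $A\ge e^{4\kappa t}$. Fix a block $\Lambda$ of positive measure. Let $\Lambda'$ be the set of its points that return to $\Lambda$ infinitely often in the future.

\subsection{Stable disks on a block}

Let $x\in\Lambda'$. For return times $n\ge J$, the maps $\gamma_n(\xi)=\sigma_n(\xi,0)$, $|\xi|<r$, are uniformly Lipschitz. Along a subsequence they converge uniformly to a map $\gamma=\gamma_x$, which satisfies
\begin{equation}\label{gamma}
\gamma(0)=x,\qquad p_x^F\gamma(\xi)=\xi,\qquad d(f^j\gamma(\xi),f^j\gamma(\xi'))\le Ce^{aj}|\xi-\xi'|\quad(j\ge0).
\end{equation}

\begin{lemma}\label{smooth}
The map $\gamma$ is a $C^1$ embedding. Its tangent space at $y=\gamma(\xi)$ is
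$$
S(y)=\{v\in T_yM:\sup_{j\ge0}e^{-aj}|Df^jv|<\infty\}.
$$
\end{lemma}

\begin{proof}
By \eqref{gamma}, $y\in O_n$ for every return time $n\ge J$. For $v\in S(y)$, use Proposition~\ref{cross}(1) with $j=0$ and let $n\to\infty$. Since $a<b$, we get $|v|\le C|Dp_x^Fv|$. So $Dp^F_x$ is injective on $S(y)$.

Let $\xi_n\to\xi$ along the chosen subsequence, and let $L$ be any limit point of $D\gamma_n(\xi_n)$. By \eqref{secant}, $L$ takes values in $S(y)$, and $Dp_x^F\circ L={\rm id}$. These two properties determine $L$ and show that its image is $S(y)$. Therefore the $D\gamma_n$ converge locally uniformly, and $\gamma$ is $C^1$ with $D\gamma(\xi)=L$. It is an embedding because $p^F_x\circ\gamma={\rm id}$.
\end{proof}

\begin{lemma}\label{capture}
There is $r_1>0$ with the following property. Let $x\in\Lambda'$. Suppose that $d(f^jy,f^jx)\le r_1e^{-\epsilon j}$ for all $j\ge0$, and that $d(f^jy,f^jx)=o(e^{bj})$. Then $y=\gamma_x(\xi)$ for some $|\xi|<r/2$.
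\end{lemma}

\begin{proof}
Put $z=\gamma_x(p_x^Fy)$ and $d_j=d(f^jy,f^jz)$. If $r_1$ is small, then $|p_x^Fy|<r/2$ and $f^jy,f^jz\in B(f^jx,r_0e^{-\epsilon j})$ for all $j\ge0$. Apply Lemma~\ref{maxp}(ii) with $t_j=t(f^jx)$, and let $n\to\infty$ along return times. Since $d_n=o(e^{bn})$, this gives $d_J\le e^{4\kappa T}e^{aJ}d_0$. As $p^F_xy=p^F_xz$, Lemma~\ref{ends} and \eqref{J} give $d_0\le d_0/2$. So $y=z$.
\end{proof}

\subsection{Proof of items (1)--(3)}\label{sec:disks}

For a.e.\ $x$ let $\tau=\tau(x)\ge0$ be the first time at which $f^\tau x\in\Lambda'$. This function is sublinear. Define
$$
\Wloc(x)=f^{-\tau}\gamma_{f^\tau x}\big(\{|\xi|\le\tfrac r2e^{-\kappa\tau}\}\big),
$$
$$
\delta=\min\Big\{e^{-t},\ \frac r{2C_0}e^{-2\kappa\tau}\Big\},\qquad A=\max\{e^{4\kappa t},\ CC_0e^{2\kappa\tau}\}.
$$
The functions $\delta$ and $A$ are tempered. Items (1) and (2) follow from \eqref{gamma} and Lemmas~\ref{ends} and~\ref{smooth}, because $S(x)=F(x)$ at regular points.

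By (2), $W(x)\subset\{y:\chi(x,y)\le a\}$. Conversely, suppose $\chi(x,y)\le a$. Since $a<-\epsilon$ and $a<b$, Lemma~\ref{capture} applies to $f^nx$ and $f^ny$ for all large $n$ with $f^nx\in\Lambda'$. So $y\in W(x)$.

By (2), this last argument is uniform in $y\in f^{-m}\Wloc(f^mx)$ for each fixed $m$. Hence $W(x)$ is the union of a sequence of embedded $C^1$ disks, each lying in the interior of the next. It is therefore an injectively immersed $C^1$ manifold.

Now suppose $\chi(x,y)<\min\{0,\lambda_k\}$. Choose rational rates $a_1<b_1$ in $(\lambda_{k+1},\lambda_k)$ with $a_1<0$ and $b_1>\chi(x,y)$. We may assume that (4) holds along the orbit of $x$ for all rational pairs. The radii in (4) are tempered, so (4) applies to $f^px$ and $f^py$ for large $p$ and all $n$. Letting $n\to\infty$ gives $\chi(x,y)\le a_1$. We can take $a_1$ arbitrarily close to $\lambda_{k+1}$, so $\chi(x,y)\le\lambda_{k+1}$. Since $\lambda_{k+1}<a<\min\{0,\lambda_k\}$, this proves (3).

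Finally, consider case (i) of Corollary~\ref{classes}. The forward iterates of $\Wloc(x)$ stay within $r_0$ of the orbit of $x$. For small $r_0$ they remain in the domain of the splitting. The orbit of $y\in\Wloc(x)$ is asymptotic to that of $x$. So the argument of Lemma~\ref{upper}, applied to $\frac1N\log\|Df^N|_F\|$, gives $\limsup\frac1n\log\|Df^n|_{F(y)}\|\le\lambda_{k+1}$. Thus $F(y)\subset S(y)$, and the two spaces have the same dimension.

\subsection{Proof of the converse}

Assume (4), with $\delta$ and $A$ tempered. Let $x$ be typical, let $n$ be large and let $y\in B(x,e^{-(\kappa+1)n})$. Then $f^jy\in B(f^jx,\delta(f^jx))$ for $0\le j\le n$. Differentiating (4) gives
\begin{equation}\label{conv}
|Df^j_yv|\le\max\{A(x)e^{aj}|v|,\ A(f^nx)e^{-b(n-j)}|Df^n_yv|\}.
\end{equation}
Fix $\varepsilon>0$.

Suppose that $s_k(Df^n_{y_n})\le e^{(b-\varepsilon)n}$ for infinitely many $n$ and such points $y_n$. Then $|Df^nv|\le e^{(b-\varepsilon)n}|v|$ on a subspace of $T_{y_n}M$ of dimension $\dim F+1$. By \eqref{conv}, a limit of these subspaces consists of vectors $v\in T_xM$ with $|Df^jv|\le A(x)e^{aj}|v|$ for all $j\ge0$. Such vectors lie in $F(x)$, a contradiction.

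Next, let $X$ be a compact set of regular points, of positive measure, on which $A\le T$. Suppose that $s_{k+1}(Df^n_{y_n})\ge e^{(a+\varepsilon)n}$ for infinitely many $n$ with $f^nx\in X$. Then $|Df^{-n}v|\le e^{-(a+\varepsilon)n}|v|$ on a subspace of $T_{f^ny_n}M$ of dimension $k+1$. Use \eqref{conv} at time $n-j$ and pass to a limit. We obtain a point $x'\in X$ and a $(k+1)$-dimensional subspace of $T_{x'}M$ on which $|Df^{-j}v|\le Te^{-bj}|v|$ for all $j\ge0$. This subspace lies in $E(x')$, again a contradiction.

Every $n$ is within $o(n)$ of an earlier visit to $X$, and $\varepsilon$ is arbitrary. Hence $q_n^{\kappa+1}(x)\le e^{(a-b)n+o(n)}$, which is summable. The proof of Theorem~\ref{A} is complete. \qed

\section{Shadowing and closing lemmas}

\begin{proof}[Proof of Theorem \ref{C}]
Choose $a\in(\lambda_{k+1},-\lambda]$, $b\in[\lambda,\lambda_k)$ and $\epsilon<\lambda$. Take any gauge $t\ge\bar w$ and any block $\Lambda$. Here $\theta_n=1$. Choose $N\ge J$ with
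$$
CC_0\big(e^{a'N}+e^{-b'N}+e^{(a'-b')N}\big)\le\tfrac12.
$$
Let $(x_i,n_i)$ be a $\beta$-pseudo-orbit in $\Lambda$ with $n_i\ge N$. Put $x_i'=f^{n_{i-1}}x_{i-1}$, and let $\sigma^i$ be the map of Proposition~\ref{cross} for the segment $(x_i,n_i)$.

\emph{Step 1: existence.} Consider the sequences $(\xi_i,\eta_i)\in F(x_i)\times E(x'_{i+1})$ with $|\xi_i|,|\eta_i|\le2C_0\beta$, in the supremum norm. Put $y_i=\sigma^i(\xi_i,\eta_i)$ and define a map $\Phi$ by
$$
\tilde\xi_i=p^F_{x_i}(f^{n_{i-1}}y_{i-1}),\qquad\tilde\eta_i=p^E_{x'_{i+1}}(y_{i+1}).
$$
For small $\beta$, the points $y_i$ and $f^{n_{i-1}}y_{i-1}$ lie within $r_N$ of both $x_i$ and $x_i'$.

If two sequences are at distance $D$, then by \eqref{secant} their orbit segments stay within $CD$ of each other. Lemma~\ref{ends}, with $N$ in place of $J$, shows that their images under $\Phi$ are at distance at most $D/2$. Also $\|\Phi(0)\|\le C_0\beta$. So $\Phi$ has a fixed point.

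At the fixed point, $f^{n_{i-1}}y_{i-1}$ and $y_i$ have the same image under $(p^F_{x_i},p^E_{x_i'})$. Since $E$ and $F$ are uniformly continuous on $\Lambda$, this map is injective on a ball of fixed radius around $x_i$ when $\beta$ is small. Thus $f^{n_{i-1}}y_{i-1}=y_i$. By \eqref{secant}, the point $z=y_0$ $(C_*\beta,\lambda)$-shadows the pseudo-orbit, with $C_*=2CC_0$.

\emph{Step 2: uniqueness.} To the time $S_i+j$, $0\le j<n_i$, attach the point $f^jx_i$ and the number $T+\epsilon\min\{j,n_i-j\}$. If $C_*\beta<e^{-T}$, every shadowing orbit stays in the corresponding balls of Lemma~\ref{maxp}. Apply that lemma to two shadowing orbits on $[S_{-i},S_i]$ and let $i\to\infty$. Since $a<0<b$, the two orbits coincide.

\emph{Step 3: periodic pseudo-orbits.} By uniqueness, $z$ is periodic. Suppose it has a Lyapunov exponent $\chi\in(a,b)$. Then there is $v\ne0$ such that $e^{-\chi j}|Df^jv|$ is bounded for $j\in\ZZ$. Lemma~\ref{maxp}(i) on $[S_{-i},S_i]$, with $i\to\infty$, gives $v=0$. So $z$ has no exponent in $(a,b)$, and it is hyperbolic.
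\end{proof}

\section{Horseshoes and approximation of Lyapunov exponents}

We follow Katok's selection of returning segments \cite{Ka,KM}, and use his entropy formula \cite[Theorem 1.1]{Ka}: for $0<\theta<1$,
$$
h_\mu(f)=\lim_{\varrho\to0}\liminf_{n\to\infty}\frac1n\log N(n,\varrho,\theta),
$$
where $N(n,\varrho,\theta)$ is the least number of $(n,\varrho)$-Bowen balls covering a set of measure at least $\theta$.

\begin{proof}[Proof of Theorem \ref{D}]
We may assume that $\varepsilon$ is small. For each separated gap $l$ put $a_l=\lambda_{l+1}+\varepsilon$ and $b_l=\lambda_l-\varepsilon$. In the proof of Theorem~\ref{C} take $(a,b)=(a_k,b_k)$. Choose a gauge that also dominates the functions $w$ of all pairs $(a_l,b_l)$; these are sublinear by Lemma~\ref{linwin}. Fix a block $\Lambda$ of positive measure and write $h=h_\mu(f)$.

\emph{Construction.} Let $\varepsilon'\ll\varepsilon$. By the entropy formula there is $\varrho>0$ such that, for large $n$, every set of measure at least $\mu(\Lambda)/2$ contains an $(n,\varrho)$-separated subset with at least $e^{n(h-\varepsilon')}$ points. Take $\beta$ small, with $C_*\beta<\varrho/3$. Partition $\Lambda$ into finitely many Borel sets of diameter less than $\beta$.

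By Birkhoff's theorem, for large $n$ a set of points of $\Lambda$ of measure at least $\mu(\Lambda)/2$ return to their own piece at some time $m\in[n,(1+\varepsilon')n]$. We may also require that their orbit segments of length $m$ be $\varepsilon/2$-dense in $\supp\mu$ and have empirical measure as close to $\mu$ as we wish. By the pigeonhole principle we find one piece, one $m$, and an $(n,\varrho)$-separated set $Y$ of such points with $\#Y=\lceil e^{n(h-2\varepsilon')}\rceil$.

Every element of $Y^\ZZ$ defines a $\beta$-pseudo-orbit with all $n_i=m$. The shadowing map $\pi:Y^\ZZ\to M$ is injective, because $2C_*\beta<\varrho$. By uniqueness of shadowing, it is continuous and conjugates the shift to $f^m$. Put $K_0=\pi(Y^\ZZ)$. Then $h_{\rm top}(f|_K)=\frac1m\log\#Y$, and every orbit in $K$ is $C_*\beta$-close to a concatenation of the selected segments. This gives (1) when $\varepsilon'$ and $\beta$ are small and $n$ is large.

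\emph{The splittings.} For $z\in K_0$ let
$$
F_l(z)=\{v:\sup_{j\ge0}e^{-a_lj}|Df^jv|<\infty\},\qquad E_l(z)=\{v:\sup_{j\ge0}e^{b_lj}|Df^{-j}v|<\infty\}.
$$
Lemma~\ref{maxp}(i) applies to the orbit of $z$ with the rates $(a_l,b_l)$. It shows that $E_l(z)\cap F_l(z)=\{0\}$. As in Step 3 above, it also shows that a periodic $z$ has no exponent in $(a_l,b_l)$.

Let $z$ be periodic. Apply the lemma on $[0,im]$ to vectors with exponents at most $a_l$, and on $[-im,0]$ to vectors with exponents at least $b_l$. Letting $i\to\infty$, we get $T_zM=E_l(z)\oplus F_l(z)$ and
\begin{equation}\label{unif}
\|Df^j|_{F_l(z)}\|\le e^{4\kappa T}e^{a_lj},\qquad\|Df^{-j}|_{E_l(z)}\|\le e^{4\kappa T}e^{-b_lj}\qquad(j\ge0).
\end{equation}
The constant depends on neither $\beta$ nor $m$. So, as $\beta\to0$, any limits of these two spaces at a point of $\Lambda$ lie in the slow and fast Oseledets spaces of the gap $l$, respectively. Hence $\dim E_l(z)=l$ once $\beta$ is small enough.

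Periodic points are dense in $K_0$. Taking limits extends the splitting and \eqref{unif} to all of $K_0$, and iterating extends them to $K$ with a larger constant. This proves (2). The case $l=k$ shows that $K$ is hyperbolic.

For (3), item (2) gives all the required bounds except the upper bound for the exponents equal to $\lambda_1$ and the lower bound for those equal to $\lambda_{\dim M}$. These follow by shrinking $\mathcal V$, because the largest exponents of $f$ and $f^{-1}$ are upper semicontinuous functions of the measure.
\end{proof}

\section{Proof of Theorem \ref{E}}

\subsection{A horseshoe with a neutral point}

Let $I=[-1,1]$. Take increasing $C^\infty$ embeddings $\psi_0,\psi_1:I\to{\rm int}\,I$ with disjoint images. Let $\psi_1$ be affine, and let $\psi_0(0)=0$, $\psi_0'(0)=1$ and $0<\psi_0'<1$ elsewhere. For a word $w=w_1\dots w_n$ write $\psi_w=\psi_{w_1}\circ\dots\circ\psi_{w_n}$. Both maps strictly decrease distances, so $Z=\bigcap_n\bigcup_{|w|=n}\psi_w(I)$ is a Cantor set.

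View $I^2$ as a Euclidean square in $S^2$. Let $f_0$ be a $C^\infty$ diffeomorphism of $S^2$ with
$$
f_0(\psi_i(u),v)=(u,\psi_i(v))\qquad(u,v\in I,\ i=0,1).
$$
On $Z\times Z$ it is conjugate to the full $2$-shift. Let $\mu$ be the uniform Bernoulli measure. The derivative of $f_0$ is diagonal on the two rectangles $\psi_i(I)\times I$, the exponents of $\mu$ are $\pm\lambda$ for some $\lambda>0$, and $Df_0={\rm Id}$ at the origin.

Choose disjoint closed intervals $G_\ell\subset I\setminus(\psi_0(I)\cup\psi_1(I))$, $\ell\ge1$. The strips $S_{w,\ell}=I\times\psi_w(G_\ell)$ are pairwise disjoint and miss $I\times Z$.

\subsection{The perturbation}

For each $\ell\ge2$ choose $N=N_\ell\ge\ell$ so large that $\|Df_0^j-{\rm Id}\|\le1/\ell$ for $0\le j\le\ell$ on
$$
Q_\ell=\psi_0^{N+\ell}(I)\times\psi_0^N(I).
$$
Since $\mu(Q_\ell)>0$, we can then choose $n=n_\ell$ so that, with probability at least $1-2^{-\ell}$, a point $x$ satisfies
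\begin{equation}\label{visit}
f_0^tx\in Q_\ell\quad\text{for some }t\text{ with }N\le t\le n/\ell.
\end{equation}
By the Borel--Cantelli lemma, a.e.\ $x$ satisfies \eqref{visit} for all large $\ell$.

In the interior of each rectangle
$$
R_{w}=\psi_0^{N+\ell}(I)\times\psi_{0^Nw}(G_\ell),\qquad|w|=n,
$$
we shall choose finitely many disjoint closed round disks. Let $\varphi^s$ be a smooth flow, supported in the interiors of these disks, that rotates concentric circles. On the inner disk of half the radius it rotates rigidly by the angle $s\pi/2$. We use the same profile, up to scaling, on all disks, so $\|D\varphi^{1/\ell}-{\rm Id}\|=O(1/\ell)$.

For each chosen disk $D$ and $0\le j<\ell$, put
$$
h=f_0^j\circ\varphi^{1/\ell}\circ f_0^{-j}\quad\text{on }f_0^j(D)\subset S_{0^{N+j}w,\ell},
$$
and let $h={\rm id}$ elsewhere. These supports are pairwise disjoint and accumulate only at the origin. On those of index $\ell$ we have $\|Dh-{\rm Id}\|=O(1/\ell)$. So $h$ is a $C^1$ diffeomorphism, smooth off the origin, and $h$ and $Dh$ are the identity on $Z\times Z$.

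Put $f=f_0\circ h$. It preserves $\mu$ and the horizontal and vertical directions on $\supp\mu=Z\times Z$. On each chosen disk, $f^\ell=f_0^\ell\circ\varphi^1$.

Let $x$ be typical, with symbols $(\omega_j)_{j\in\ZZ}$, and let $t$ be as in \eqref{visit}. Put $w'=\omega_{-1}\omega_{-2}\dots\omega_{-(N+n-t)}$. Then $\omega_{t-1}\dots\omega_0w'=0^Nw$ for some word $w$ of length $n$. Say that $z$ \emph{follows} $x$ if $f^jz\in\psi_{\omega_j}(I)\times I$ for all $j\ge0$. This holds whenever the forward orbit of $z$ stays close enough to that of $x$.

\subsection{The map $f_1$}

Place tiny disks in several staggered rows in each $R_w$, so that every vertical line through $\psi_0^{N+\ell}(Z)$ meets the interior of one of the inner disks. Let $f_1$ be the resulting map.

Suppose that $z\in S_{w',\ell}$ follows $x$. Its $j$-th iterate lies in a strip of index $\ell$ whose word has length $N+n-t+j$. So $h$ can move this iterate only when $t\le j<t+\ell$. It follows that $\varphi^1(f_0^tz)$ has the same forward itinerary under $f_0$ as $f_0^tx$. Let $V$ be the vertical segment across $R_w$ on the vertical line through $f_0^tx$. We have shown that
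$$
z\in\Gamma_\ell:=f_0^{-t}\big(\varphi^{-1}(V)\big).
$$
The set $\Gamma_\ell$ is a simple arc in $S_{w',\ell}$ that meets the top and bottom of this strip only at its endpoints. It contains a horizontal segment, because $\varphi^{-1}$ rotates the inner disks by a right angle and $f_0^{-t}$ is a product map on $R_w$.

Suppose that a $C^1$ arc through $x$, with vertical tangent at $x$, satisfies item (2) of Theorem~\ref{A}. After shrinking it, we may assume that it is a graph over a vertical interval and that all its points follow $x$. The strips $S_{w',\ell}$ converge to the horizontal line through $x$ as $\ell\to\infty$, so the arc crosses them for large $\ell$. The crossing subarc lies in $\Gamma_\ell$ and joins its endpoints, so it equals $\Gamma_\ell$. But a graph over a vertical interval contains no horizontal segment. This proves (1).

\subsection{The map $f_2$}

This time choose one disk inside each rectangle $\psi_{0^{N+\ell}u}(G_1)\times\psi_{0^Nw}(G_\ell)$, for $|u|=|w|=n$. Let $f_2$ be the resulting map.

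The supports of $h$ miss $Z\times I$, and an orbit that meets one of them later leaves the two rectangles $\psi_i(I)\times I$. So the points following $x$ form the vertical segment through $x$, and $f_2=f_0$ along their forward orbits. Thus $f_2$ inherits items (1)--(3) of Theorem~\ref{A} from the smooth map $f_0$.

Given a typical $x$, take $w$ as above and $u=\omega_{t+N+\ell}\dots\omega_{t+N+\ell+n-1}$. Let $y_\ell$ be the image under $f_0^{-t}$ of the center of the corresponding disk. It has the same symbols as $x$ at all times $|j|\le n/2$. About half of these symbols equal $1$, so $d(y_\ell,x)\le e^{-c_0n}$ for a constant $c_0>0$ and all large $\ell$. Since $t\le n/\ell$, for any given $c$ we have $y_\ell\in B(x,e^{-2ct})$ when $\ell$ is large.

The center of the disk is fixed by $\varphi^s$, and $t\ge\ell$. Hence
$$
D(f_2^{2t})_{y_\ell}=D(f_0^t)_{f_0^ty_\ell}\begin{pmatrix}0&-1\\1&0\end{pmatrix}D(f_0^t)_{y_\ell}.
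$$
By \eqref{birk}, both outer factors have the form ${\rm diag}(e^{\lambda t+o(t)},e^{-\lambda t+o(t)})$. So the product has norm $e^{o(t)}$, and Theorem~\ref{B}(b) fails for every $c$. Therefore $\mu$ is not $1$-separated for $f_2$. \qed

\end{document}
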